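\documentclass[11pt]{article}

\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}

\title{Growth of Holomorphic Solutions of Soliton Equations: \\ Tau functions, poles, and optimal constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tk}{\tau_{\mathrm{KdV}}}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how fast a local holomorphic solution of the Korteweg--de Vries equation can grow in the space variable. By work of Domrin, such a solution extends meromorphically to all complex $x$ and comes from an entire tau function. We show that if a solution of $4u_t = u_{xxx} + 6uu_x$ is holomorphic near $\{x=0,\ |t|<T\}$, then its tau function at time zero is at most $\exp\big((\frac{2}{27T}+o(1))|x|^3\big)$ in modulus. We also show that the constant $2/27$ is attained, by a solution with asymptotically $2r^3/(9T)$ poles in the disc of radius $r$.

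The upper bound extends to matrix soliton equations of parabolic type. For a flow of degree $m$ the maximal order is $2m/(m-1)$, and we find the maximal type for every $2\times 2$ flow, including the nonlinear Schr\"odinger system. The upper bound comes from an equilibrium problem on a half-line, and the extremal solutions from a planar soliton gas with the same energy.
\end{abstract}

\tableofcontents

\section{Introduction}

Analyticity in time places strong restrictions on how a solution of an evolution equation can behave in space. The first instance goes back to Kovalevskaya \cite{kovalevskaya}. A solution of the heat equation $u_t=u_{xx}$ which is holomorphic near $\{x=0,\ |t|<T\}$ is entire in $x$, and at time zero it is bounded by $\exp\big((\frac{1}{4T}+o(1))|x|^2\big)$. Neither the exponent nor the constant can be lowered.

For soliton equations the qualitative half of this statement is due to Domrin. He proved that local holomorphic solutions of equations of parabolic type, such as the Korteweg--de Vries (KdV) and nonlinear Schr\"odinger equations, extend meromorphically to the whole $x$-plane \cite{domrinExtension}. He then proved that they have entire tau functions, and raised the question of how fast these can grow \cite{domrinTau}. Since the poles of a solution are the zeros of its tau function, this also asks how many poles a solution can have. Our aim is to answer the question as precisely as for the heat equation, with the best exponent and the best constant.

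The main tool is the \textbf{wave series} of a solution, a formal eigenfunction of its Lax operator. Since the space and time equations commute, one series diagonalizes both. The time equation controls the size of its coefficients (Proposition \ref{propGevrey}). The space equation turns these coefficients into a Fredholm determinant for the tau function (Proposition \ref{propDeterminant}). This determinant is dominated by those of weighted Hilbert matrices, which can be estimated by electrostatics (Proposition \ref{propHilbert}).

Several results follow. Tau functions of a flow of degree $m$ have order at most $2m/(m-1)$, with an explicit bound on the type (Theorem \ref{thmUpper}). For KdV the order is at most $3$ and the corresponding type is at most $2/(27T)$ (Corollary \ref{corKdV}). Most importantly, these constants are attained, for KdV and for every $2\times 2$ flow (Theorem \ref{thmSharp}). The extremal solutions are superpositions of infinitely many solitons with random phases, and they have maximal growth in all directions at once. For larger matrices we show that the exponent is optimal, but we do not determine the optimal constant.

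A number of the ingredients are known. That holomorphy in time forces the wave series into a Gevrey class is the basis of Domrin's method \cite{domrinExtension}; we reprove this in order to obtain the exact Gevrey constant. The determinant is a version of the Sato--Segal--Wilson tau function \cite{segalWilson}, which we reach through the Riccati equations for affine coordinates (see \cite{takasaki}). Bounding a determinant by singular values is standard in the theory of resonances \cite{zworski}. A rough bound of that kind already gives the exponent, and we claim no priority for the exponent alone. For KdV it agrees with the bound of Shimomura and Steinmetz for the second Painlev\'e transcendents \cite{shimomura,steinmetz}, which describe self-similar solutions. The contribution here is the optimal constant and the solutions which attain it. For these we use the limit shape of Logan--Shepp and Vershik--Kerov \cite{loganShepp,vershikKerov}, and the reading of a multi-soliton tau function as a Coulomb gas \cite{loutsenko}. Soliton gases whose spectra fill planar domains were studied, for another purpose, in \cite{bertola}.

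Section \ref{secSystems} introduces soliton systems and estimates their wave series. Section \ref{secDeterminants} derives the determinant formula, and Section \ref{secUpper} uses it to bound tau functions. Section \ref{secGas} builds the extremal solutions, and Section \ref{secConclusion} lists some questions which remain.

\section{Soliton systems and wave series}\label{secSystems}

\subsection{Preliminaries on soliton systems}

Fix integers $n,m\geq 2$ and complex matrices $a=\diag(a_1,\dots,a_n)$ and $b=\diag(b_1,\dots,b_n)$, each with distinct diagonal entries. Put
\[ \beta := 1-\frac1m, \qquad \rho := \frac{2}{\beta}=\frac{2m}{m-1}, \qquad \delta := \min_{i\neq j}|b_i-b_j|. \]
We write $D_T$ for the disc $\{|t|<T\}$, where $0<T<\infty$. For a matrix $X$, we write $|X|$ for the largest modulus of an entry and $X^{\rm d}$ for the diagonal part. For a formal Laurent series $F$ in $z^{-1}$, we write $F_+$ for its polynomial part. The letters $c$ and $C$ denote positive constants whose values may change.

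\begin{definition}
A \textbf{soliton system of radius $T$} is a pair of matrix polynomials
\[ U = az+q(x,t), \qquad V = bz^m+V_1(x,t)z^{m-1}+\dots+V_m(x,t), \]
with coefficients holomorphic near $\{0\}\times D_T$, such that $q^{\rm d}=0$ and
\begin{equation}\label{eqZC}
U_t-V_x+[U,V]=0.
\end{equation}
Its \textbf{tau function} is the holomorphic function near $\{0\}\times D_T$ determined by
\[ \partial_x^2\log\tau=-\tfrac12\tr q^2, \qquad \tau(0,t)=1, \qquad \tau_x(0,t)=0. \]
\end{definition}

A different choice of initial conditions multiplies $\tau(x,0)$ by the exponential of a linear function, which affects none of our estimates. The soliton equations of parabolic type are obtained by taking the $V_k$ to be suitable differential polynomials in $q$; we will not need that restriction.

\begin{example}\label{exMain}
Let $a=b=\diag(1,-1)$.
\begin{enumerate}[(i)]
\item For $m=2$, take
\[ q=\begin{pmatrix}0&p\\ \tilde p&0\end{pmatrix}, \qquad
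V=zU+\frac12\begin{pmatrix}-p\tilde p&p_x\\ -\tilde p_x&p\tilde p\end{pmatrix}. \]
Then (\ref{eqZC}) is the nonlinear Schr\"odinger system
\[ 2p_t=p_{xx}-2p^2\tilde p, \qquad -2\tilde p_t=\tilde p_{xx}-2p\tilde p^2. \]
\item For $m=3$, take
\[ q=\begin{pmatrix}0&-u\\ 1&0\end{pmatrix}, \qquad
V=\Big(z^2+\frac u2\Big)U+\frac14\begin{pmatrix}u_x&-2zu_x-u_{xx}\\ 0&-u_x\end{pmatrix}. \]
Then $u=\partial_x^2\log\tau$, and (\ref{eqZC}) is the KdV equation
\begin{equation}\label{eqKdV}
4u_t=u_{xxx}+6uu_x.
\end{equation}
\end{enumerate}
\end{example}

Until the end of Section \ref{secUpper}, we fix a soliton system of radius $T$.

\subsection{Wave series}

\begin{definition}
A \textbf{wave series} is a formal series $W=I+\sum_{j\geq1}w_j(x)z^{-j}$, with coefficients holomorphic near $x=0$, which satisfies $W_x=UW-Waz$ at $t=0$.
\end{definition}

The first coefficient of a wave series determines both $q$ and $\tau$.

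\begin{lemma}\label{lemmaFirstCoeff}
For any wave series, $q=[w_1,a]$ and $\tr(aw_1')=\frac12\tr q^2$.
\end{lemma}
\begin{proof}
The coefficients of $z^0$ and $z^{-1}$ in the defining equation give $q=[w_1,a]$ and $w_1'=[a,w_2]+qw_1$. Hence
\[ \tr(aw_1')=\tr(aqw_1)=\tr(aw_1aw_1)-\tr(a^2w_1^2)=\tfrac12\tr q^2. \qedhere \]
\end{proof}

Wave series come from the following standard diagonalization.

\begin{lemma}\label{lemmaDiagonalize}
There are a series $G=I+\sum_{j\geq1}G_jz^{-j}$ and diagonal series $\Lambda=az+O(z^{-1})$ and $\Theta=bz^m+O(z^{m-1})$, all with coefficients holomorphic near $\{0\}\times D_T$, such that
\[ G_x=UG-G\Lambda, \qquad G_t=VG-G\Theta. \]
\end{lemma}
\begin{proof}
Write $\Lambda=az+\sum_{j\geq1}\Lambda_jz^{-j}$ and $G_0=I$, and require $G_j^{\rm d}=0$ for $j\geq1$. The first equation reads
\[ \partial_xG_j=[a,G_{j+1}]+qG_j-\sum_{i=1}^jG_{j-i}\Lambda_i \qquad (j\geq0). \]
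Its diagonal part is trivial for $j=0$ and defines $\Lambda_j$ for $j\geq 1$. Its off-diagonal part defines $G_{j+1}$.

Now put $\Theta:=G^{-1}(VG-G_t)$. Equation (\ref{eqZC}) becomes $\Lambda_t-\Theta_x+[\Lambda,\Theta]=0$, so the off-diagonal part $\Theta^{\rm o}$ satisfies $\Theta^{\rm o}_x=[\Lambda,\Theta^{\rm o}]$. If $\Theta^{\rm o}$ were nonzero, its leading coefficient would commute with $a$, which is impossible. Thus $\Theta$ is diagonal.
\end{proof}

Consequently, for any diagonal series $d(z)=I+O(z^{-1})$ with constant coefficients,
\begin{equation}\label{eqWave}
W(x,z):=G(x,0,z)\exp\Big(\int_0^x\big(\Lambda(y,0,z)-az\big)\,dy\Big)\,d(z)
\end{equation}
is a wave series.

\subsection{The size of a wave series}

\begin{definition}
For $\lambda>0$, put $\kappa_j:=\lambda^{j/m}/\Gamma(1+j/m)$. The \textbf{Gevrey algebra} $\mathcal G_\lambda$ consists of the matrix series $f=\sum_{j\geq0}f_jz^{-j}$ with $\sum_j|f_j|\kappa_j<\infty$.
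\end{definition}

\begin{lemma}\label{lemmaAlgebra}
$\mathcal G_\lambda$ is closed under products, and if $f\in\mathcal G_\lambda$ has $f_0=I$, then $f^{-1}\in\mathcal G_\lambda$.
\end{lemma}
\begin{proof}
Since $\log\Gamma$ is convex, $\kappa_{i+j}\leq\kappa_i\kappa_j$. This proves the first claim, and shows that the corresponding scalar series form a commutative Banach algebra generated by $z^{-1}$. As $\kappa_j^{1/j}\to0$, the only character of this algebra is $f\mapsto f_0$. Thus $\det f$ is invertible in it, and Cramer's rule gives the second claim.
\end{proof}

The next result is the only place where the time equation is used for the upper bound.

\begin{proposition}\label{propGevrey}
There is a wave series $W$ such that $W(0,z)\in\mathcal G_\lambda$ for every $\lambda<\delta T$.
\end{proposition}
\begin{proof}
We work on the line $x=0$. Let $G_*:=\sum_{j\leq m}G_jz^{-j}$. Then $G_*=GH$ with $H=I+O(z^{-m-1})$, so
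\[ G_*^{-1}(VG_*-\partial_tG_*)=H^{-1}\Theta H-H^{-1}H_t=\Theta_++F, \qquad F=\sum_{k\geq1}F_k(t)z^{-k}. \]
The left side is rational in $z$, so $F$ converges for large $|z|$, uniformly on compact subsets of $D_T$. Define
\[ Y=\sum_{j\geq0}y_j(t)z^{-j}:=G_*^{-1}G\exp\Big(\int_0^t(\Theta-\Theta_+)\Big)\,d(z), \]
where the diagonal series $d$ is chosen so that $Y^{\rm d}=I$ at $t=0$. Then $y_0=I$ and $Y_t=[\Theta_+,Y]+FY$. Write $\Theta_+=bz^m+\sum_{k=1}^m\Theta_kz^{m-k}$, and set $y_j=0$ for $j<0$. Comparing coefficients gives, for $j\geq1$,
\begin{eqnarray}
y_j^{\rm d} & = & \int_0^t\sum_{k\geq1}(F_ky_{j-k})^{\rm d}, \label{eqRecD}\\
{[b,y_j]} & = & y_{j-m}'-\sum_{k=1}^m[\Theta_k,y_{j-k}]-\sum_{k\geq1}F_ky_{j-m-k}. \label{eqRecO}
\end{eqnarray}

Given $\lambda<\delta T$, choose $T_1<T$ with $\lambda<\delta T_1$. For a matrix series $h=\sum_l h_lt^l$, put
\[ |h|_*:=\sum_l|h_l|T_1^l, \qquad
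\|h\|_j:=\sup_l\frac{l!\,|h_l|\,T_1^l\,(\delta T_1)^{j/m}}{\Gamma(l+1+j/m)}. \]
These norms have three properties.
\begin{enumerate}[(i)]
\item $\|h'\|_{j+m}\leq\delta\|h\|_j$. This is immediate from the definition.
\item $\|gh\|_j$ and $\|hg\|_j$ are at most $n|g|_*\|h\|_j$, and $\|\int_0^th\|_j\leq T_1\|h\|_j$. These hold because $\Gamma(l+1+j/m)/l!$ is nondecreasing in $l$.
\item $\|h\|_j\leq e_j\|h\|_{j-1}$, where
\[ e_j:=(\delta T_1)^{1/m}\,\frac{\Gamma(1+(j-1)/m)}{\Gamma(1+j/m)}\longrightarrow 0. \]
This follows from the convexity of $\log\Gamma$.
\end{enumerate}

Cauchy's estimates give $|F_k|_*\leq C^k$. Each off-diagonal entry of $y_j$ is the corresponding entry of $[b,y_j]$ divided by a number of modulus at least $\delta$. So, with $\gamma_j:=\|y_j\|_j$ (and $\gamma_j:=0$ for $j<0$), equations (\ref{eqRecD}) and (\ref{eqRecO}) give
\[ \gamma_j\leq\gamma_{j-m}+\sum_{k=1}^jC^ke_je_{j-1}\cdots e_{j-k+1}\,\gamma_{j-k}\leq(1+\eta_j)\max_{i<j}\gamma_i, \]
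where $\eta_0=0$ and $\eta_j=Ce_j(1+\eta_{j-1})$. Since $e_j\to0$, we have $\eta_j\to0$, and hence $\gamma_j\leq e^{o(j)}$. In particular,
\[ |y_j(0)|\leq e^{o(j)}\,\Gamma(1+j/m)\,(\delta T_1)^{-j/m}, \]
so $Y|_{t=0}\in\mathcal G_\lambda$. The wave series (\ref{eqWave}) with this $d$ does not depend on $\lambda$, and it has $W(0,z)=(G_*Y)|_{t=0}\in\mathcal G_\lambda$.
\end{proof}

From now on, $W$ denotes this wave series.

\section{Tau functions as determinants}\label{secDeterminants}

\subsection{Affine coordinates}

For each $j\geq 0$, the series $\Pi_j:=(z^jW^{-1})_+W$ has polynomial part $z^jI$.

\begin{definition}
The \textbf{affine coordinates} of $W$ are the matrices $A_{jk}(x)$, $j,k\geq0$, given by
\[ \Pi_j=z^jI+\sum_{k\geq0}A_{jk}(x)z^{-k-1}. \]
\end{definition}

Note that $A_{00}=w_1$. The affine coordinates satisfy a closed system of Riccati equations.

\begin{lemma}\label{lemmaRiccati}
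For all $j,k\geq0$,
\begin{equation}\label{eqRiccati}
A_{jk}'=aA_{j+1,k}-A_{j,k+1}a+A_{j0}aA_{0k}.
\end{equation}
\end{lemma}
\begin{proof}
By the equation for $W$, the series
\[ \partial_x\Pi_j+\Pi_jaz-a\Pi_{j+1}-A_{j0}a\Pi_0 \]
has the form $PW$ for a matrix polynomial $P$. Its polynomial part is zero, and this forces $P=0$. Now take the coefficient of $z^{-k-1}$.
\end{proof}

\begin{lemma}\label{lemmaAffineBound}
Let $\theta_0:=\big(2/(m\delta T)\big)^{1/m}$. For each $\theta>\theta_0$ there is a constant $C$ such that
\[ |A_{jk}(0)|\leq C\,(j!\,k!)^{1/m}\,\theta^{j+k} \qquad (j,k\geq0). \]
\end{lemma}
\begin{proof}
Write $W(0,z)=\sum f_iz^{-i}$ and $W(0,z)^{-1}=\sum\tilde f_iz^{-i}$, and put $h=j+k+1$. Then $A_{jk}(0)=\sum_{i=0}^j\tilde f_if_{h-i}$. Choose $\lambda<\delta T$ with $(2/(m\lambda))^{1/m}<\theta$. By Proposition \ref{propGevrey} and Lemma \ref{lemmaAlgebra}, both series lie in $\mathcal G_\lambda$. Using $\kappa_h\leq\kappa_i\kappa_{h-i}$ and Stirling's formula, we get
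\[ |A_{jk}(0)|\leq C\,\Gamma(1+h/m)\lambda^{-h/m}\leq C\,h^C\,h!^{1/m}(m\lambda)^{-h/m}. \]
The result follows since $h!\leq h\,2^{j+k}j!\,k!$.
\end{proof}

\subsection{The determinant formula}

We recall some facts from \cite[Chapters II, IV and V]{gohbergKrein}. For a trace class operator $X$ with singular values $s_l(X)$, put $\mathcal P(X):=\prod_l(1+s_l(X))$. Then
\begin{equation}\label{eqFredholm}
|\det(I-X)|\leq\mathcal P(X), \qquad \|\det(I-X)\,(I-X)^{-1}\|\leq\mathcal P(X),
\end{equation}
the second inequality holding whenever the inverse exists. Moreover, $\mathcal P(XY)\leq\mathcal P(X)$ if $\|Y\|\leq1$.

Fix $\theta>\theta_0$ and put $d_j:=C_1\,j!^{1/m}\theta^j$. Define operators on $\mathcal H:=\ell^2(\mathbb N;\C^n)$ by their blocks:
\[ \mathsf A_{jk}:=\frac{A_{jk}(0)}{d_jd_k}, \qquad
\mathsf B(x)_{jk}:=(-1)^j\,\frac{d_jd_k\,(xa)^{j+k+1}}{j!\,k!\,(j+k+1)}. \]
By Lemma \ref{lemmaAffineBound}, applied with a number between $\theta_0$ and $\theta$, we can choose $C_1$ so that $\|\mathsf A\|\leq1$. Since $m>1$, the entries of $\mathsf B(x)$ are absolutely summable, locally uniformly in $x$. Thus $\mathsf B$ is an entire function with values in the trace class.

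We also define a block row $\mathsf L_j(x):\mathcal H\to\C^n$ and a block column $\mathsf R_j(x):\C^n\to\mathcal H$. Their $i$-th blocks vanish for $i<j$, and for $i\geq j$ they are
\[ \frac{d_i(xa)^{i-j}}{(i-j)!} \qquad\mbox{and}\qquad \frac{d_i(-xa)^{i-j}}{(i-j)!} \]
respectively. These operators are entire in $x$, and
\begin{equation}\label{eqDerivatives}
\mathsf L_j'=a\mathsf L_{j+1}, \qquad \mathsf R_j'=-\mathsf R_{j+1}a, \qquad \mathsf B'=\mathsf R_0a\mathsf L_0.
\end{equation}

\begin{proposition}\label{propDeterminant}
Near $x=0$ we have
\[ w_1=\mathsf L_0\mathsf A(I-\mathsf B\mathsf A)^{-1}\mathsf R_0, \qquad
\tau(x,0)=e^{x\tr(aw_1(0))}\det(I-\mathsf B\mathsf A). \]
\end{proposition}
\begin{proof}
Since $\mathsf B(0)=0$, the operator $\mathsf M:=\mathsf A(I-\mathsf B\mathsf A)^{-1}$ is defined for small $x$, and it satisfies $\mathsf M'=\mathsf M\mathsf B'\mathsf M$. By (\ref{eqDerivatives}), the matrices $\mathsf L_j\mathsf M\mathsf R_k$ solve the system (\ref{eqRiccati}), and their values at $0$ are $A_{jk}(0)$. The system determines every derivative at $0$ from these values, so its holomorphic solution is unique. Hence $A_{jk}=\mathsf L_j\mathsf M\mathsf R_k$, and the case $j=k=0$ is the first formula.

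For the second, we have
\[ \partial_x\log\det(I-\mathsf B\mathsf A)=-\tr(\mathsf M\mathsf B')=-\tr(a\mathsf L_0\mathsf M\mathsf R_0)=-\tr(aw_1), \]
and the result follows from Lemma \ref{lemmaFirstCoeff}.
\end{proof}

\section{Energy and the growth of tau functions}\label{secUpper}

\subsection{An energy for Cauchy determinants}

Put $g(\zeta,\eta):=\log|\zeta+\eta|-\log|\zeta-\eta|$. If $S\subset\C$ is finite and disjoint from $-S$, then Cauchy's determinant formula gives
\begin{equation}\label{eqCauchy}
\log\Big|\det\Big(\frac1{\zeta+\eta}\Big)_{\zeta,\eta\in S}\Big|=-\sum_{\zeta\in S}\log|2\zeta|-\sum_{\zeta\neq\eta}g(\zeta,\eta),
\end{equation}
where the last sum is over ordered pairs. This formula is used for both the upper and the lower bound.

\begin{definition}
The \textbf{potential} and the \textbf{energy} of a compactly supported signed measure $\mu$ on $\C$ are
\[ \Phi_\mu(\zeta):=\int g(\zeta,\eta)\,d\mu(\eta), \qquad \En(\mu):=\int\Phi_\mu\,d\mu. \]
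\end{definition}

All our measures will be differences of positive measures of finite logarithmic energy. For such measures $\En(\mu)\geq0$. Indeed, if $\check\mu$ is the image of $\mu$ under $\zeta\mapsto-\zeta$, then $2\En(\mu)$ is the logarithmic energy of $\mu-\check\mu$. This is nonnegative because the total mass is zero \cite[Lemma I.1.8]{saffTotik}.

The measure in the next lemma is a form of the limit shape of \cite{loganShepp,vershikKerov}. We write $\phi(y):=y\log|y|-y$.

\begin{lemma}\label{lemmaArcsine}
Let $\xi>0$, and let $\mu_0$ have density $\frac1\pi\arccos\frac{y}{2\xi}$ on $[0,2\xi]$. Then
\[ \Phi_{\mu_0}(y)\geq y\log\xi-\phi(y)\quad\mbox{for all } y\geq0, \qquad\mbox{and}\qquad \En(\mu_0)=\tfrac12\xi^2. \]
\end{lemma}
\begin{proof}
Let $\omega$ be the arcsine probability measure on $[-2\xi,2\xi]$, so that the density of $\mu_0$ at $y$ is $\omega([y,2\xi])$. Since
\[ \int_0^sg(y,\eta)\,d\eta=\phi(y+s)+\phi(y-s)-2\phi(y), \]
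we have $\Phi_{\mu_0}(y)=\int\phi(y+s)\,d\omega(s)-\phi(y)$. The integral vanishes at $y=0$, and its derivative is $\int\log|y+s|\,d\omega(s)$. As $\omega$ is the equilibrium measure of an interval of capacity $\xi$, this derivative is at least $\log\xi$, with equality for $y\leq2\xi$. This proves the inequality, and shows that it is an equality on $[0,2\xi]$. Therefore
\begin{eqnarray*}
\En(\mu_0) & = & \int_0^{2\xi}\frac{s^2}{2}\Big(\frac32+\log\frac{\xi}{s}\Big)\,d\omega(s) \\
& = & \frac{2\xi^2}{\pi}\int_0^{\pi/2}\cos^2\varphi\,\Big(\frac32-\log(2\cos\varphi)\Big)\,d\varphi \\
& = & \frac{2\xi^2}{\pi}\Big(\frac{3\pi}8-\frac\pi8\Big),
\end{eqnarray*}
which is $\xi^2/2$.
\end{proof}

\subsection{Weighted Hilbert matrices}

\begin{proposition}\label{propHilbert}
Suppose that $0\leq v_j\leq\xi\,(\xi^j/j!)^\beta$ for all $j\geq0$, and let $K_{jk}:=v_jv_k/(j+k+1)$. Then, as $\xi\to\infty$,
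\[ \log\det(I+K)\leq\tfrac12\beta^2\xi^2+O(\xi\log\xi). \]
\end{proposition}
\begin{proof}
Put $p_j:=j+\frac12$. Expanding in principal minors and using (\ref{eqCauchy}),
\[ \det(I+K)=\sum_{S}\ \prod_{j\in S}\frac{v_j^2}{2p_j}\ \exp\Big(-\sum_{j\neq k\in S}g(p_j,p_k)\Big), \]
where $S$ runs over finite sets of indices. Here $g(p_j,p_k)\geq0$, and $\xi^j/j!\leq(e/3)^j$ for $j\geq3\xi$. Hence the indices $j\geq3\xi$ increase the sum by a factor of at most $\prod_{j\geq3\xi}(1+v_j^2)=O(1)$. There are only $e^{O(\xi)}$ subsets of $[0,3\xi)$, so it suffices to bound the term of one such subset $S$.

Let $\mu:=\beta\mu_0$. Since $\log j!\geq\phi(j)$, Lemma \ref{lemmaArcsine} gives
\[ \log v_j\leq\Phi_\mu(p_j)+O(\log\xi) \qquad (j<3\xi). \]
Let $\nu_j$ be the uniform probability measure on the circle of radius $\frac12$ about $p_j$, and let $\nu:=\sum_{j\in S}\nu_j$. The open discs of radius $\frac12$ about the points $\pm p_j$ are disjoint, so the mean value property gives
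\[ \En(\nu)=\sum_{j\neq k\in S}g(p_j,p_k)+\sum_{j\in S}\log(4p_j). \]
Since the density of $\mu$ is at most $1$, we also have
\[ \int\Phi_\mu\,d\nu_j=\Phi_\mu(p_j)-\int\log^+\frac{1}{2|p_j-y|}\,d\mu(y)\geq\Phi_\mu(p_j)-1. \]
Thus, up to an error $O(\xi\log\xi)$, the logarithm of the term of $S$ is at most
\[ 2\int\Phi_\mu\,d\nu-\En(\nu)=\En(\mu)-\En(\nu-\mu)\leq\En(\mu)=\tfrac12\beta^2\xi^2. \qedhere \]
\end{proof}

\subsection{The growth theorem}

Combining the determinant formula with this estimate gives the upper bound. The meromorphic extension in the statement recovers the theorem of \cite{domrinExtension}.

\begin{theorem}\label{thmUpper}
For any soliton system of radius $T$, the functions $\tau$ and $\tau q$ extend holomorphically to $\C\times D_T$, and
\[ \limsup_{x\to\infty}\frac{\log\big(|\tau(x,0)|+|(\tau q)(x,0)|\big)}{|x|^\rho}\leq\sigma,
\qquad
\sigma:=\frac{\beta^2}{2}\Big(\frac{2}{m\delta T}\Big)^{\frac{2}{m-1}}\sum_{i=1}^n|a_i|^\rho. \]
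In particular, each entry of $q(\cdot,0)$ has Nevanlinna characteristic at most $(\sigma+o(1))r^\rho$.
\end{theorem}
\begin{proof}
Since $a$ is diagonal, $\mathsf B(x)$ is a direct sum of $n$ scalar matrices. After multiplication on both sides by diagonal unitaries, the $i$-th summand becomes the positive matrix $K_i$ with entries $v_jv_k/(j+k+1)$, where
\[ v_j=\frac{d_j|a_ix|^{j+1/2}}{j!}=C_1|a_ix|^{1/2}\Big(\frac{\xi_i^j}{j!}\Big)^\beta, \qquad \xi_i:=(\theta|a_ix|)^{1/\beta}. \]
If $a_i=0$ this matrix vanishes. Otherwise Proposition \ref{propHilbert} applies to it for large $|x|$. Therefore
\[ \log\mathcal P(\mathsf B\mathsf A)\leq\sum_i\log\det(I+K_i)\leq\Big(\frac{\beta^2}{2}\,\theta^\rho\sum_i|a_i|^\rho+o(1)\Big)|x|^\rho. \]
As $2\beta\geq1$, we have $\sum_j(\xi_i^j/j!)^{2\beta}\leq e^{2\beta\xi_i}$. So $\|\mathsf L_0\|$ and $\|\mathsf R_0\|$ are at most $\exp(O(|x|^{\rho/2}))$.

Recall that $q=[w_1,a]$. Proposition \ref{propDeterminant} and (\ref{eqFredholm}) now show that $\tau(\cdot,0)$ and $(\tau q)(\cdot,0)$ extend to entire functions, the zeros of the determinant being removable singularities. They also give the stated bound with $\frac12\beta^2\theta^\rho\sum_i|a_i|^\rho$ in place of $\sigma$. Letting $\theta$ decrease to $\theta_0$ gives $\sigma$. The bound on the characteristic follows by writing $q=(\tau q)/\tau$.

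Finally, translating time by $t_0\in D_T$ gives a system of radius $T-|t_0|$. Thus $\tau$ and $\tau q$ are entire in $x$ for every $t\in D_T$. They are holomorphic near $\{0\}\times D_T$, so by Hartogs' lemma they are holomorphic on $\C\times D_T$.
\end{proof}

When $a=b=\diag(1,-1)$, the constant is
\begin{equation}\label{eqSigma}
\sigma=\beta^2(mT)^{-2/(m-1)}.
\end{equation}

\begin{example}
For the nonlinear Schr\"odinger system of Example \ref{exMain}(i), $\rho=4$ and $\sigma=1/(16T^2)$.
\end{example}

For KdV, the customary tau function is the square root of ours.

\begin{corollary}\label{corKdV}
Let $u$ be a solution of (\ref{eqKdV}) which is holomorphic near $\{0\}\times D_T$. Then $u=2\partial_x^2\log\tk$ for a function $\tk$ holomorphic on $\C\times D_T$, and
\[ \limsup_{x\to\infty}\frac{\log|\tk(x,0)|}{|x|^3}\leq\frac{2}{27T}. \]
If $\mathsf n(r)$ is the number of poles of $u(\cdot,0)$ in $|x|\leq r$, then
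\[ \limsup_{r\to\infty}\frac1{r^3}\int_0^r\frac{\mathsf n(s)}{s}\,ds\leq\frac{2}{27T}. \]
\end{corollary}
\begin{proof}
Apply Theorem \ref{thmUpper} to Example \ref{exMain}(ii), where $\sigma=4/(27T)$. Since $\tau(0,t)=1$, no component of the zero set of $\tau$ has the form $\{t=t_0\}$. Near a general point of a component, $\tau$ is therefore $(x-\gamma(t))^k$ times a unit, and $u+k(x-\gamma(t))^{-2}$ is holomorphic. The terms of order $(x-\gamma)^{-5}$ in (\ref{eqKdV}) give $24k-12k^2=0$, so $k=2$. As $\C\times D_T$ is simply connected, $\tau$ has a holomorphic square root $\tk$. This gives the first bound, and the second follows from Jensen's formula.
\end{proof}

\section{Soliton gases and optimality}\label{secGas}

In this section we take $a=b=\diag(1,-1)$, so that $\sigma$ is given by (\ref{eqSigma}). We will construct solutions for which the bounds above are equalities.

\subsection{Finitely many solitons}

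We first recall the multi-soliton solutions of the $2\times2$ flows \cite{zakharovShabat,akns}. Let $Z_+$ and $Z_-$ be disjoint finite subsets of $\C$. For $\zeta\in Z_\pm$, choose a constant $c_\zeta$ and put
\begin{equation}\label{eqE}
E_\zeta:=c_\zeta\,e^{\pm2(\zeta x+\zeta^mt)}.
\end{equation}
Let $E:=\diag(E_\zeta)$. Let $Q_{\zeta\eta}:=1/(\zeta-\eta)$ if one of $\zeta,\eta$ is in $Z_+$ and the other is in $Z_-$, and let $Q_{\zeta\eta}:=0$ otherwise. Put
\begin{equation}\label{eqDeltaMatrix}
\Delta:=\det(I-QE).
\end{equation}
Write $\mathbf e_+,\mathbf e_-$ for the standard basis of $\C^2$. Where $\Delta\neq0$, there are unique vectors $X_\zeta\in\C^2$ such that
\begin{equation}\label{eqX}
X_\zeta=\mathbf e_\pm+\sum_\eta Q_{\zeta\eta}E_\eta X_\eta \qquad (\zeta\in Z_\pm).
\end{equation}

\begin{lemma}\label{lemmaSolitons}
Where $\Delta\neq0$, there is a solution $U=az+q$, $V=az^m+\cdots$ of (\ref{eqZC}) with $q^{\rm d}=0$ and $\partial_x^2\log\Delta=-\frac12\tr q^2$. Its coefficients are fixed polynomials in the entries of the vectors $\sum_{\zeta\in Z_\pm}\zeta^jE_\zeta X_\zeta$, $0\leq j<m$.
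\end{lemma}
\begin{proof}
Let $W=I+w_1z^{-1}+\cdots$ be the rational matrix with columns
\[ \mathbf e_++\sum_{\eta\in Z_-}\frac{E_\eta X_\eta}{z-\eta}, \qquad
\mathbf e_-+\sum_{\eta\in Z_+}\frac{E_\eta X_\eta}{z-\eta}, \]
and let $\Psi:=We^{a(zx+z^mt)}$. By (\ref{eqX}), near each $\zeta$ the matrix $\Psi$ is a holomorphic matrix times a unipotent triangular matrix whose off-diagonal entry is $c_\zeta/(z-\zeta)$. The second factor does not depend on $x$ or $t$. By Liouville's theorem, $\det\Psi=1$ and
\[ U:=\Psi_x\Psi^{-1}=(zWaW^{-1})_+, \qquad V:=\Psi_t\Psi^{-1}=(z^mWaW^{-1})_+. \]
These satisfy (\ref{eqZC}), and their coefficients have the stated form.

Put $M:=E(I-QE)^{-1}$, and let $J$ be diagonal with entry $\pm\zeta$ at $\zeta\in Z_\pm$. Then $E_x=JE+EJ$, and so
\[ -\partial_x\log\Delta=\tr\big(M(QJ+JQ)\big)=\sum_{\zeta\in Z_+,\,\eta\in Z_-}(M_{\eta\zeta}-M_{\zeta\eta})=\tr(aw_1). \]
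Since $W_x=UW-Waz$, the calculation in Lemma \ref{lemmaFirstCoeff} completes the proof.
\end{proof}

For KdV we use the classical multi-soliton formula \cite{hirota}, which extends to complex parameters by analytic continuation. Let $m=3$, suppose that $Z_+$ is disjoint from $-Z_+$, and put
\begin{equation}\label{eqDeltaKdV}
\Delta:=\det\Big(I+\Big(\frac{E_\eta}{\zeta+\eta}\Big)_{\zeta,\eta\in Z_+}\Big).
\end{equation}
Then $u=2\partial_x^2\log\Delta$ solves (\ref{eqKdV}) wherever $\Delta\neq0$.

We will refer to (\ref{eqDeltaMatrix}) as the \textbf{matrix case} and to (\ref{eqDeltaKdV}) as the \textbf{KdV case}. In both, expansion in principal minors gives
\begin{equation}\label{eqSeries}
\Delta=\sum_S\Delta_S\prod_{\zeta\in S}E_\zeta,
\end{equation}
where the constant $\Delta_S$ depends only on $S$ and on the signs attached to its points.

\subsection{Infinitely many solitons}

Let
\[ Z:=\Big\{\Big(\frac{l^2}{mT}\Big)^{1/m}e^{2\pi ij/(2l-1)} \ :\ l\geq1,\ 0\leq j<2l-1\Big\}. \]
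The first $l$ circles carry $l^2$ points, so $Z$ has asymptotically $mTs^m$ points in $|\zeta|\leq s$. Each circle carries an odd number of points, so $Z$ is disjoint from $-Z$. Comparing points on one circle and on consecutive circles gives
\begin{equation}\label{eqSeparation}
|\zeta-\eta|\geq c\max(|\zeta|,|\eta|)^{1-m/2} \quad\mbox{for distinct } \zeta,\eta\in Z\cup-Z.
\end{equation}
It follows that if $h_\zeta:=C_0(1+|\zeta|)^m$ with $C_0\geq1$ large enough, then
\begin{equation}\label{eqRows}
\sum_{\eta\in(Z\cup-Z)\setminus\{\zeta\}}\big(h_\zeta h_\eta|\zeta-\eta|\big)^{-2}\leq1 \qquad (\zeta\in Z\cup-Z).
\end{equation}

Take $Z_+:=Z$. Take $Z_-:=-Z$ in the matrix case and $Z_-:=\emptyset$ in the KdV case. Define $E_\zeta$ by (\ref{eqE}) with
\[ c_\zeta:=\varepsilon_\zeta\,\gamma\exp\big(-2T|\zeta|^m-|\zeta|^{3/2}\big), \qquad |\varepsilon_\zeta|=1, \]
where $\gamma>0$ is so small that $\gamma\sum_\zeta h_\zeta^2\exp(2|\zeta|-|\zeta|^{3/2})\leq\frac12$. We call the $\varepsilon_\zeta$ the \textbf{phases}. Let $\Delta$ now be the series (\ref{eqSeries}), summed over all finite subsets of $Z_+\cup Z_-$.

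\begin{proposition}\label{propGas}
For any phases, $\Delta$ is holomorphic on $\C\times D_T$ and has no zeros on the bidisc $\{|x|<1\}\times D_T$. Moreover:
\begin{enumerate}[(i)]
\item in the matrix case, $\partial_x^2\log\Delta=-\frac12\tr q^2$ for a soliton system on this bidisc;
\item in the KdV case, $2\partial_x^2\log\Delta$ solves (\ref{eqKdV}) on this bidisc.
\end{enumerate}
\end{proposition}
\begin{proof}
By (\ref{eqRows}) and Hadamard's inequality,
\begin{equation}\label{eqHadamard}
|\Delta_S|\leq\prod_{\zeta\in S}h_\zeta^2.
\end{equation}
For $|t|<T$ we have $|E_\zeta|\leq\gamma\exp(2|x\zeta|-|\zeta|^{3/2})$. So the series converges locally uniformly on $\C\times D_T$, and it is the limit of the finite determinants obtained by truncating $Z$. On the bidisc, $\sum h_\zeta^2|E_\zeta|\leq\frac12$. Hence $\Delta$ and all its truncations are within $e^{1/2}-1<1$ of $1$ there. Passing to the limit gives (ii).

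For (i), consider a truncation and let $y:=\max_\zeta|X_\zeta|/h_\zeta$. Since $|Q_{\zeta\eta}|\leq h_\zeta h_\eta$, equation (\ref{eqX}) gives $y\leq1+y/2$ on the bidisc, so $|X_\zeta|\leq2h_\zeta$. The coefficients of the solutions in Lemma \ref{lemmaSolitons} are therefore bounded independently of the truncation. By Montel's theorem a subsequence converges, and its limit is the required system.
\end{proof}

\subsection{The dominant solitons}

For large $x$, we need one large term of the series $\Delta(x,0)$. It will come from the solitons in a rotated and dilated copy of the following region.

\begin{definition}
The \textbf{petal} is the domain
\[ \Omega:=\big\{se^{i\beta\varphi} \ :\ |\varphi|<\pi/2,\ 0<s<(2\cos\varphi)^{1/m}\big\}. \]
We equip it with the measure $\mu$ which has density $\frac{m}{2\pi}|\zeta|^{m-2}$ with respect to area.
\end{definition}

Its energy is the same constant as in Proposition \ref{propHilbert}.

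\begin{proposition}\label{propPetal}
On $\Omega$ we have $\Phi_\mu(\zeta)=\re\zeta-|\zeta|^m/m$. Moreover, $\En(\mu)=\frac12\beta^2$.
\end{proposition}
\begin{proof}
For $|w|\geq1$, let $\chi(w):=w(1+w^{-2})^{1/m}$, using the principal branch. This function is odd, and
\[ \chi(e^{i\varphi})=(2\cos\varphi)^{1/m}e^{i\beta\varphi} \qquad (|\varphi|\leq\pi/2). \]
So $\chi$ maps the unit circle onto the figure eight $\partial\Omega\cup-\partial\Omega$. For $|w|>1$ we have $\re(w\chi'/\chi)>\beta$, so $\chi$ is starlike. Hence it maps $\{|w|>1\}$ conformally onto the exterior of the figure eight.

Define a function $F$ by
\[ F(\zeta):=1\mp\frac{|\zeta|^m}{\zeta}\quad(\zeta\in\pm\Omega), \qquad
F(\chi(w)):=1-(1+w^{-2})^\beta\quad(|w|>1). \]
At $\zeta=\pm\chi(e^{i\varphi})$, both formulas tend to $1-(2\cos\varphi)^\beta e^{-i\beta\varphi}$. Thus $F$ extends continuously to $\C$.

With $\partial=\partial/\partial\zeta$, we compare $F$ with
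\[ 2\partial\Phi_\mu(\zeta)=\int\Big(\frac1{\zeta+\eta}-\frac1{\zeta-\eta}\Big)\,d\mu(\eta), \]
which is continuous because $\mu$ has bounded density. Both functions have $\bar\partial$-derivative $\mp\frac m2|\zeta|^{m-2}$ on $\pm\Omega$. Both are holomorphic outside the figure eight and vanish at infinity. By the theorems of Morera and Liouville, they are equal. On $\Omega$ we have $F=2\partial(\re\zeta-|\zeta|^m/m)$, and $\Phi_\mu(0)=0$, so the first claim follows.

Comparing the coefficients of $\zeta^{-2}$ at infinity gives $\int\eta\,d\mu(\eta)=\beta/2$. In polar coordinates,
\[ \int|\zeta|^m\,d\mu=\frac{\beta}{4\pi}\int_{-\pi/2}^{\pi/2}(2\cos\varphi)^2\,d\varphi=\frac\beta2. \]
Therefore $\En(\mu)=\frac\beta2-\frac{\beta}{2m}=\frac12\beta^2$.
\end{proof}

For $x=re^{i\alpha}$, put
\[ R:=\Big(\frac{r}{mT}\Big)^{1/(m-1)}, \qquad \xi:=rR=mTR^m, \qquad S_x:=Z\cap Re^{-i\alpha}\Omega. \]
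Note that $\beta^2\xi^2=\sigma r^\rho$.

\begin{lemma}\label{lemmaLargeTerm}
As $x\to\infty$,
\[ \log\Big|\det\Big(\frac1{\zeta+\eta}\Big)_{\zeta,\eta\in S_x}\ \prod_{\zeta\in S_x}E_\zeta(x,0)\Big|=\Big(\frac\sigma2+o(1)\Big)r^\rho. \]
\end{lemma}
\begin{proof}
Let $S':=e^{i\alpha}S_x/R\subset\Omega$. By the construction of $Z$, the measures which give mass $1/\xi$ to each point of $S'$ converge weakly to $\mu$ as $r\to\infty$, uniformly in $\alpha$.

There are $O(\xi)$ points, and $R^{3/2}=o(\xi)$. Hence the factors $\gamma$, $e^{-|\zeta|^{3/2}}$ and $1/|2\zeta|$ contribute $o(\xi^2)$ to the logarithm. The kernel $g$ is unchanged when both arguments are multiplied by the same number. By (\ref{eqCauchy}), the left side is therefore
\[ 2\xi\sum_{\zeta\in S'}\Big(\re\zeta-\frac{|\zeta|^m}{m}\Big)-\sum_{\zeta\neq\eta\in S'}g(\zeta,\eta)+o(\xi^2). \]
By Proposition \ref{propPetal}, the first term is $(2\En(\mu)+o(1))\xi^2$.

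By (\ref{eqSeparation}), distinct points of $S'\cup-S'$ are at least $c\,\xi^{-1/2}$ apart. So each of them has at most $C\epsilon^2\xi$ others within distance $\epsilon$. Summing over dyadic scales, the terms $\log|\zeta\pm\eta|$ with $|\zeta\pm\eta|<\epsilon$ have total size $O(\xi^2\epsilon^2\log(1/\epsilon))$. We may therefore truncate the kernel and use weak convergence, which shows that the double sum is $(\En(\mu)+o(1))\xi^2$. The total is $(\frac12\beta^2+o(1))\xi^2$.
\end{proof}

\subsection{Random phases}

It remains to prevent the other terms from cancelling this one. We do so by taking the phases to be independent and uniformly distributed on the unit circle.

\begin{lemma}\label{lemmaRandom}
Let $P$ be a polynomial in $k\geq4$ such phases, of degree at most one in each, and let $P_0\neq0$ be one of its coefficients. Then, for $\lambda>0$,
\[ \mathbb P\big(|P|<e^{-\lambda}|P_0|\big)\leq Ce^{-\lambda/\sqrt k}, \]
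where $C$ is an absolute constant.
\end{lemma}
\begin{proof}
Let $\varepsilon$ be one phase, and let $0<s\leq\frac12$ and $|y|\leq1$. Parseval's identity gives
\[ \mathbb E|1+y\varepsilon|^{-s}=\sum_{l\geq0}\binom{-s/2}{l}^2|y|^{2l}\leq1+4s^2\sum_{l\geq1}\binom{-1/4}{l}^2\leq e^{Cs^2}. \]
Hence $\mathbb E|A+B\varepsilon|^{-s}\leq e^{Cs^2}\max(|A|,|B|)^{-s}$ for all $A$ and $B$. Applying this to one phase at a time gives $\mathbb E|P|^{-s}\leq e^{Cks^2}|P_0|^{-s}$. Now take $s=1/\sqrt k$ and use Markov's inequality.
\end{proof}

\begin{lemma}\label{lemmaSimple}
Almost surely, all zeros of $\Delta(\cdot,0)$ are simple.
\end{lemma}
\begin{proof}
Fix a closed disc, and enumerate the phases as $\varepsilon_1,\varepsilon_2,\dots$. Let $\Delta^{(k)}$ be $\Delta(\cdot,0)$ with the first $k$ phases replaced by $0$. By (\ref{eqHadamard}), if $k$ is large then $\Delta^{(k)}$ has no zeros in the disc, whatever the other phases are.

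We argue by descending induction on $k$. Write $\Delta^{(k-1)}=A+\varepsilon_kB$, where $A=\Delta^{(k)}$ and $B$ do not depend on $\varepsilon_k$, and suppose that $A$ has only simple zeros in the disc. Let $x_0$ be a multiple zero of $A+\varepsilon_kB$ in the disc. If $B(x_0)\neq0$, then $-\varepsilon_k$ is a critical value of $A/B$. If $B(x_0)=0$, then $x_0$ is a simple zero of $A$, and the equation $A'(x_0)+\varepsilon_kB'(x_0)=0$ allows at most one value of $\varepsilon_k$. So only countably many values of $\varepsilon_k$ give a multiple zero.
\end{proof}

With these two lemmas in hand, we obtain the optimality of the constants.

\begin{theorem}\label{thmSharp}
Let $T>0$.
\begin{enumerate}[(i)]
\item For every $m\geq2$ there is a soliton system of radius $T$, with $a=b=\diag(1,-1)$, for which equality holds in Theorem \ref{thmUpper}. The number of poles of $q(\cdot,0)$ in $|x|\leq r$ is asymptotic to $\rho\sigma r^\rho$.
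\item There is a solution of (\ref{eqKdV}), holomorphic on $\{|x|<1\}\times D_T$, for which equality holds in both bounds of Corollary \ref{corKdV}. The number of poles of $u(\cdot,0)$ in $|x|\leq r$ is asymptotic to $2r^3/(9T)$.
\end{enumerate}
In both cases the arguments of the poles are equidistributed.
\end{theorem}
\begin{proof}
We show that the solutions of Proposition \ref{propGas} almost surely have these properties. Put $\sigma_*:=\sigma$ in the matrix case and $\sigma_*:=\sigma/2=2/(27T)$ in the KdV case. Up to the exponential of a linear function, $\Delta(\cdot,0)$ is $\tau(\cdot,0)$ or $\tk(\cdot,0)$, respectively. Theorem \ref{thmUpper} and Corollary \ref{corKdV} thus give
\begin{equation}\label{eqAbove}
\log|\Delta(x,0)|\leq(\sigma_*+o(1))|x|^\rho.
\end{equation}

The series $\Delta(x,0)$ has a term of modulus $\exp((\sigma_*+o(1))|x|^\rho)$. In the KdV case this is the term of $S_x$, by Lemma \ref{lemmaLargeTerm}. In the matrix case it is the term of $S_x\cup-S_x$. Indeed, the corresponding minor of $Q$ is the square of the determinant in that lemma, and $|E_{-\zeta}(x,0)|=|E_\zeta(x,0)|$.

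Next we truncate the series. For $|x|=r$ and $t=0$,
\[ h_\zeta^2|E_\zeta|\leq\gamma h_\zeta^2e^{-|\zeta|^{3/2}}\exp\big(2r|\zeta|-2T|\zeta|^m\big), \]
and the factors in front of the last exponential have sum at most $\frac12$. The exponent $2r|\zeta|-2T|\zeta|^m$ is positive at only $O(\xi)$ points $\zeta$, where it is $O(\xi)$. Hence
\[ \prod_\zeta\big(1+h_\zeta^2|E_\zeta|\big)\leq e^{O(\xi^2)}. \]
If $r$ is large and $|\zeta|^m>\xi^3$, the exponent is at most $-T\xi^3$. By (\ref{eqHadamard}), the terms involving any such $\zeta$ have total size at most $\exp(O(\xi^2)-T\xi^3)=o(1)$.

The remaining terms include the large one. They form a polynomial in $O(\xi^3)$ phases, of degree at most one in each. Apply Lemma \ref{lemmaRandom} with $\lambda=\xi^{7/4}=o(r^\rho)$. The exceptional probability is at most $C\exp(-c\,\xi^{1/4})$, which is summable as $x$ runs over the Gaussian integers. By the Borel--Cantelli lemma, almost surely
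\begin{equation}\label{eqBelow}
\log|\Delta(x,0)|\geq(\sigma_*-o(1))|x|^\rho \qquad (x\in\mathbb Z[i],\ x\to\infty).
\end{equation}

Now consider the subharmonic functions $v_r(x):=r^{-\rho}\log|\Delta(rx,0)|$. By (\ref{eqAbove}) they are locally uniformly bounded above, and $v_r(0)\to0$. We use the compactness theorem for subharmonic functions \cite[Theorem 4.1.9]{hormander}. It says that any sequence $r\to\infty$ has a subsequence along which $v_r$ converges in $L^1_{\rm loc}$ to a subharmonic function $v$, and that $v(x)\geq\limsup v_r(x_r)$ whenever $x_r\to x$.

By (\ref{eqAbove}), $v(x)\leq\sigma_*|x|^\rho$. Taking $x_r\in r^{-1}\mathbb Z[i]$ and using (\ref{eqBelow}) gives the reverse inequality. Thus $v_r\to\sigma_*|x|^\rho$ in $L^1_{\rm loc}$. Taking Laplacians shows that the zeros of $\Delta(\cdot,0)$ are equidistributed in argument, and that asymptotically $\rho\sigma_*r^\rho$ of them lie in $|x|\leq r$. These zeros are simple by Lemma \ref{lemmaSimple}, and they are exactly the poles of the solution.
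\end{proof}

\begin{remark}
Adding a scalar matrix to $a$ or $b$ changes neither (\ref{eqZC}) nor $\tau$, and rescaling $x$ and $t$ rescales $a$ and $b$. Thus Theorem \ref{thmUpper}, applied with $\tr a=0$, gives the optimal constant for every choice of $a$ and $b$ when $n=2$. Placing an extremal system in a $2\times2$ diagonal block shows that the exponent $\rho$ is optimal for all $n$, $a$ and $b$.
\end{remark}

\section{Conclusion and further questions}\label{secConclusion}

The radius of analyticity in time bounds the growth of a tau function in space, and for KdV and the $2\times2$ flows we have found this bound exactly. The upper and lower estimates use different measures, one on a half-line and one on a planar petal, whose energies agree. Several related questions are left open:
\begin{itemize}
\item For $n\geq3$, Theorem \ref{thmUpper} uses only the smallest gap between the entries of $b$, and we do not know the optimal constant. One would expect an equilibrium problem with one kind of charge for each pair of indices.
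\item We have only considered discs in the time variable. For a solution which continues to a larger domain, one may ask how the maximal type depends on the shape of that domain.
\item For the heat equation, the growth condition on the initial datum is also sufficient for a local holomorphic solution to exist. The conditions obtained here are necessary ones. It would be interesting to characterize the admissible initial data of KdV by the positions of their poles and their growth.
\end{itemize}

\end{document}
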